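# PageRank on inhomogeneous random digraphs: a proof by Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Olvera-Cravioto proved that the generalized PageRank of a uniformly chosen vertex in a rank-one inhomogeneous random digraph converges in law to the attracting endogenous solution of a stochastic fixed-point equation. We give a short, self-contained proof. It uses no exploration process, no coupling with a branching process, and no truncation or discretization of the weights. The main step is one exact product formula followed by Fatou's lemma. A short addition gives convergence of the empirical distribution of the ranks in Wasserstein distance.

## 1. The theorem

### The model

Fix $0<c<1$. Each vertex $i\in[n]=\{1,\dots,n\}$ has a type
$$x_i=(w_i^-,w_i^+,q_i,z_i)\in S:=[0,\infty)^2\times\mathbb R\times[-c,c].$$
The types may be random and may depend on $n$. Given the types, the edges $i\to j$ are present independently with probabilities $p_{ij}$, where $p_{ii}=0$. Write $D_i^-$ and $D_i^+$ for the in-degree and out-degree. The generalized PageRank vector is the unique solution of
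$$R_i=q_i+\sum_{j:\,j\to i}\frac{z_j}{D_j^+}\,R_j,\qquad i\in[n].$$
Let $\xi$ be a uniform vertex, independent of everything else.

Let $X=(W^-,W^+,Q,\zeta)$ be an integrable random element of $S$ with law $H$, and suppose $\theta:=E[W^-+W^+]>0$. Put $r_{ij}=w_i^+w_j^-/(\theta n)$. We assume that the following limits hold in probability.

* **(A1)** $\frac1n\sum_i\delta_{x_i}\to H$ weakly.
* **(A2)** $\frac1n\sum_i w_i^\pm\to EW^\pm$ and $\frac1n\sum_i|q_i|\to E|Q|$.
* **(A3)** $\mathcal E_n:=\frac1n\sum_{i\ne j}|p_{ij}-(r_{ij}\wedge1)|\to0$.

This is the setting of parts (a)–(d) of Assumption 3.1 in [1]. Part (e) there, a condition on mixed moments, is not needed here. Part (f) is

* **(I)** $(W^-,Q)$ and $(W^+,\zeta)$ are independent.

### The limit

Put $\alpha=EW^+/\theta$, $\beta=EW^-/\theta$ and $\pi_d(\lambda)=e^{-\lambda}\lambda^d/d!$. Let $H^*(dx)=w^+H(dx)/EW^+$, or $H^*=H$ if $EW^+=0$. In both cases
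$$\alpha\,H^*(dx)=\frac{w^+}{\theta}\,H(dx).\tag{1}$$

Take independent triples $(X_v,N_v,Z_v)$, indexed by the finite words $v$ of positive integers. The type $X_v=(W_v^-,W_v^+,Q_v,\zeta_v)$ has law $H$ if $v$ is the empty word $o$, and law $H^*$ otherwise. Given $X_v$, the variables $N_v$ and $Z_v$ are independent and Poisson, with means $\alpha W_v^-$ and $\beta W_v^+$.

Let $\mathcal T$ be the tree with root $o$ in which $v$ has children $v1,\dots,vN_v$. Write $|v|$ for the depth of $v$, and define
$$C_v=\frac{\zeta_v}{Z_v+1},\qquad \Pi_v=\prod_{o<u\le v}C_u,\qquad \mathcal R=\sum_{v\in\mathcal T}\Pi_vQ_v.\tag{2}$$
The product runs over the non-root vertices of the path from $o$ to $v$.

**Theorem 1.** *Assume (A1)–(A3). The series (2) converges absolutely, almost surely and in $L^1$, and*
$$R_\xi\Rightarrow\mathcal R .$$
*If (I) also holds, then $\mathcal R$ is the attracting endogenous solution of*
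$$\mathcal R\overset{\mathcal D}{=}\sum_{j=1}^{\mathcal N}\mathcal C_j\mathcal R_j+\mathcal Q.\tag{3}$$
*Here $(\mathcal N,\mathcal Q)$, the $\mathcal C_j$, and the copies $\mathcal R_j$ of $\mathcal R$ are all independent, and*
$$P(\mathcal N=m,\ \mathcal Q\in\cdot)=E\big[\pi_m(\alpha W^-)\,1(Q\in\cdot)\big],\qquad P(\mathcal C_j\in\cdot)=\frac{E\big[W^+1(\zeta/(Z+1)\in\cdot)\big]}{EW^+},$$
*where $Z$ is Poisson with mean $\beta W^+$ given $X$.*

If $EW^+=0$, then $\mathcal N=0$ and the law of $\mathcal C_j$ is irrelevant. Theorem 1 contains the main theorem of Lee and Olvera-Cravioto [1, Theorem 3.3].

## 2. Earlier proofs, and what is new

The proof in [1] follows the plan that Chen, Litvak and Olvera-Cravioto [2] used for the configuration model. It cuts PageRank off at depth $k$. It then couples a breadth-first exploration of the graph with an $n$-dependent branching process, bounding each way the coupling can fail with the help of four truncation sequences. Finally it compares that process with the limiting one, using a stability theorem from [3].

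Later work strengthened the result and reorganized the proof.

* Olvera-Cravioto [4] removed (e) and (I), and obtained convergence in Wasserstein distance.
* Garavaglia, van der Hofstad and Litvak [5] showed that directed local weak convergence implies convergence of PageRank. Fraiman, Lin and Olvera-Cravioto [6] proved a transfer theorem for general recursions. Both results take the local approximation of the graph as a hypothesis.
* For the present model, that hypothesis is supplied by the couplings in [1, 4, 7]. Amini and Wu [8, Theorem 5.5] recently proved local convergence of marked inhomogeneous digraphs with general kernels, again by breadth-first exploration.
* For undirected graphs, local convergence can also be proved by computing the probabilities of ordered trees. General weights are then handled by finite-type approximation; see [9, Chapters 2–3] and [10].

The difficulty in all these routes is the comparison of the graph with the tree. **What is new here is the proof of that comparison** (Proposition 4). The statement of Theorem 1 is due to [1, 4].

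We write the probability of each tree-shaped neighbourhood exactly, as an average over independent uniform vertices. The quantity being averaged is nonnegative and converges in law, so Fatou's lemma gives an asymptotic lower bound. These lower bounds add up to one, so no upper bound is needed. As a result, we never estimate the probability of meeting a cycle, a heavy vertex or a large neighbourhood. There is also no intermediate tree, and no topology on rooted graphs.

The cut-off at depth $k$ is taken from [2], and counting ordered trees is standard [9]. The principle that a lower bound of full mass suffices is the one behind Scheffé's lemma [11].

Besides basic properties of weak convergence, we use three textbook facts.

* **(F1)** If $Y_n\ge0$ and $Y_n\Rightarrow Y$, then $\liminf EY_n\ge EY$. This is Fatou's lemma [12, Theorem 3.4].
* **(F2)** If in addition the $Y_n$ are integrable and $\limsup EY_n\le EY<\infty$, then $(Y_n)$ is uniformly integrable [12, Theorem 3.6].
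* **(F3)** A sum $Y$ of independent Bernoulli$(p_j)$ variables satisfies $|P(Y=d)-\pi_d(\sum_jp_j)|\le\sum_jp_j^2$. This is Le Cam's inequality [13].

## 3. Proof of Theorem 1

**We may assume that the types are deterministic.** Indeed, every subsequence has a further subsequence along which (A1)–(A3) hold almost surely. Along it, the deterministic case gives $E[f(R_\xi)\mid\text{types}]\to Ef(\mathcal R)$ almost surely, for every bounded continuous $f$. Bounded convergence then removes the conditioning.

### 3.1 Cutting off at depth $k$

Let $M_{ji}=z_j/D_j^+$ if $j\to i$, and $M_{ji}=0$ otherwise. Then $\|uM\|_1\le c\|u\|_1$ for every row vector $u$. So $R=q+RM$ has the unique solution $R=\sum_{l\ge0}qM^l$. Put
$$R^{(k)}=\sum_{l=0}^kqM^l,\qquad \mathcal R^{(k)}=\sum_{v\in\mathcal T,\ |v|\le k}\Pi_vQ_v .$$

**Lemma 2.** *We have $E\sum_{v\in\mathcal T,\,|v|=l}|\Pi_vQ_v|\le c^lE|Q|$ for all $l\geq 0$. The series (2) converges absolutely, almost surely and in $L^1$, and*
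$$E|R_\xi-R_\xi^{(k)}|\le\frac{c^{k+1}}{1-c}\cdot\frac{\|q\|_1}{n},\qquad E|\mathcal R-\mathcal R^{(k)}|\le\frac{c^{k+1}}{1-c}\,E|Q| .$$

*Proof.* The bound for the graph follows from $\|qM^l\|_1\le c^l\|q\|_1$.

For the tree, let $s_l(x)$ be the mean of $\sum_{v\in\mathcal T,\,|v|=l}|\Pi_vQ_v|$ when the root has type $x$. The root has on average $\alpha EW^-$ children, each with type law $H^*$. By (1), $\alpha E[W^-]\,H^*(dx)=\beta w^+H(dx)$. Given the type of a child $v$, the variable $Z_v$ is independent of the descendants of $v$. Since $\lambda\sum_d\pi_d(\lambda)/(d+1)=1-e^{-\lambda}$, we get
$$Es_{l+1}(X)=E\Big[\frac{\beta W^+|\zeta|}{Z+1}\,s_l(X)\Big]=E\big[|\zeta|(1-e^{-\beta W^+})\,s_l(X)\big]\le c\,Es_l(X).$$
As $Es_0(X)=E|Q|$, the remaining claims follow. ∎

### 3.2 One edge and one vertex

For $i\in[n]$ and $B\subseteq[n]$, let $g_d^+(i,B)$ be the probability that $i$ has exactly $d$ out-neighbours outside $B$. Define $g_d^-(i,B)$ in the same way for in-neighbours. These are deterministic functions of $(i,B)$.

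**Lemma 3.** *Fix integers $b,d\ge0$. Let $I,J$ be independent uniform vertices. Let $B$ be a random set of at most $b$ vertices, which may depend on $I$. Then, in probability,*
$$np_{IJ}-\frac{w_I^+w_J^-}{\theta}\to0,\qquad g_d^+(I,B)-\pi_d(\beta w_I^+)\to0,\qquad g_d^-(I,B)-\pi_d(\alpha w_I^-)\to0 .$$

*Proof.* All limits of random variables in this proof are in probability. Put
$$\delta_i=\max_jr_{ij},\qquad \varepsilon_i=\sum_{j=1}^n|p_{ij}-r_{ij}| .$$
By (A1), (A2) and (F2), the variables $w_J^-$ are uniformly integrable. Since $\max_jw_j^-/n\le K/n+E(w_J^--K)_+$ for every $K>0$, we have $\max_jw_j^-/n\to0$. As $w_I^+$ is tight, $\delta_I\to0$.

When $\delta_I\le1$,
$$\varepsilon_I\le\delta_I+\sum_{j\ne I}|p_{Ij}-(r_{Ij}\wedge1)|,$$
and the last sum has mean $\mathcal E_n$. Hence $\varepsilon_I\to0$. The first claim follows from Markov's inequality conditionally on $I$, because $E\big[\,n|p_{IJ}-r_{IJ}|\ \big|\ I\,\big]=\varepsilon_I$.

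Next let $\lambda=\sum_{j\notin B}p_{Ij}$. Then
$$|\lambda-\beta w_I^+|\le\varepsilon_I+b\,\delta_I+w_I^+\Big|\frac1{\theta n}\sum_jw_j^--\beta\Big|\to0,\qquad \sum_{j\notin B}p_{Ij}^2\le(\varepsilon_I+\delta_I)\lambda\to0 .$$
The second claim follows from (F3) and $|\pi_d'|\le1$. The third is the second with all edges reversed. ∎

### 3.3 The main step

**Proposition 4.** *For every fixed $k\ge1$, we have $R_\xi^{(k)}\Rightarrow\mathcal R^{(k)}$.*

*Proof.* It suffices to show that
$$\liminf_{n\to\infty}Ef(R_\xi^{(k)})\ge Ef(\mathcal R^{(k)})\quad\text{for every continuous }f:\mathbb R\to[0,1].\tag{4}$$
Indeed, (4) applied to $1-f$ gives the matching upper bound.

A *pattern* $t$ is a finite ordered tree with root $o$ and height at most $k$, together with an integer mark $d_v\ge0$ at each vertex $v\ne o$. There are countably many patterns. Write $\bar v$ for the parent of $v$, $\operatorname{ch}(v)$ for its set of children, and $m_v$ for their number. Put $t^\circ=\{v\in t:|v|<k\}$.

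For a family $\mathbf y=(y_v)_{v\in t}$ of types $y_v=(w_v^-,w_v^+,q_v,z_v)$, define the continuous functions
$$\rho_t(\mathbf y)=\sum_{v\in t}q_v\prod_{o<u\le v}\frac{z_u}{d_u+1}$$
and
$$L_t(\mathbf y)=\prod_{v\in t^\circ}\frac{\pi_0(\alpha w_v^-)}{m_v!}\ \prod_{v\ne o}\frac{w_v^+w_{\bar v}^-}{\theta}\;\pi_{d_v}(\beta w_v^+).\tag{5}$$

**The tree.** Generations $0,\dots,k$ of $\mathcal T$ are almost surely finite. With the marks $Z_v$, they form a pattern. The probability that this pattern is $t$ and that the types lie in $d\mathbf y$ is
$$H(dy_o)\prod_{v\in t^\circ}\pi_{m_v}(\alpha w_v^-)\prod_{v\ne o}\pi_{d_v}(\beta w_v^+)\,H^*(dy_v)\;=\;L_t(\mathbf y)\prod_{v\in t}H(dy_v).$$
To see the equality, pass one factor of $(\alpha w_v^-)^{m_v}$ to each child of $v$ and use (1). Hence, if $\mathbf Y=(Y_v)_{v\in t}$ has independent coordinates with law $H$,
$$Ef(\mathcal R^{(k)})=\sum_tE\big[L_t(\mathbf Y)\,f(\rho_t(\mathbf Y))\big].\tag{6}$$

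**The graph.** List the in-neighbours of each vertex in an independent, uniformly random order. For a pattern $t$ and an injection $\phi:t\to[n]$, let $A(t,\phi)$ be the event that:

1. $\xi=\phi(o)$;
2. for each $v\in t^\circ$, the list of in-neighbours of $\phi(v)$ is the image under $\phi$ of the list of children of $v$;
3. for each $v\ne o$, the vertex $\phi(v)$ has exactly $d_v$ out-neighbours outside $\phi(t^\circ)$.

These events are pairwise disjoint. Conditions 1 and 2 determine the tree and $\phi$, generation by generation, and condition 3 then determines the marks.

Suppose $A(t,\phi)$ occurs, and let $v\ne o$. By condition 2 and injectivity, the only out-neighbour of $\phi(v)$ in $\phi(t^\circ)$ is $\phi(\bar v)$. So $D^+_{\phi(v)}=d_v+1$. Also by condition 2, the directed walks of length at most $k$ that end at $\xi$ are exactly the images of the paths to the root in $t$. Therefore
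$$R_\xi^{(k)}=\rho_t(x_\phi)\quad\text{on }A(t,\phi),\qquad\text{where }x_\phi=(x_{\phi(v)})_{v\in t}.$$

Condition 2 concerns only edges with head in $\phi(t^\circ)$, with a different head for each $v$. Condition 3 concerns only edges with head outside $\phi(t^\circ)$, with a different tail for each $v$. So all the requirements are independent. Let $\#t$ be the number of vertices of $t$. Condition 1 has probability $1/n$, and $t$ has $\#t-1$ edges, so we have exactly
$$P(A(t,\phi))=n^{-\#t}L_{t,n}(\phi),$$
where
$$L_{t,n}(\phi)=\prod_{v\in t^\circ}\frac{g_0^-\big(\phi(v),\phi(\operatorname{ch}(v))\big)}{m_v!}\ \prod_{v\ne o}np_{\phi(v)\phi(\bar v)}\;g^+_{d_v}\big(\phi(v),\phi(t^\circ)\big).\tag{7}$$

Set $L_{t,n}(\phi)=0$ when $\phi$ is not injective. Let $\Phi$ be uniform among all $n^{\#t}$ maps $t\to[n]$. Since $f\ge0$ and the events are disjoint,
$$Ef(R_\xi^{(k)})\ \ge\ \sum_tE\big[L_{t,n}(\Phi)\,f(\rho_t(x_\Phi))\big].\tag{8}$$

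**The limit.** Fix $t$. The vertices $\Phi(v)$ are independent and uniform. So $\Phi$ is injective with probability tending to one, and $x_\Phi\Rightarrow\mathbf Y$ by (A1).

Compare (7) at $\Phi$ with (5) at $x_\Phi$, factor by factor. By Lemma 3, each difference tends to zero in probability. There are finitely many factors and they are tight, so $L_{t,n}(\Phi)-L_t(x_\Phi)\to0$ in probability. By continuity,
$$L_{t,n}(\Phi)\,f(\rho_t(x_\Phi))\ \Rightarrow\ L_t(\mathbf Y)\,f(\rho_t(\mathbf Y)).$$
Apply Fatou's lemma to the sum in (8), and (F1) to each term. By (6), the result is (4). ∎

### 3.4 Conclusion

Let $f$ be bounded and 1-Lipschitz. Lemma 2 and Proposition 4 give
$$\limsup_{n\to\infty}|Ef(R_\xi)-Ef(\mathcal R)|\le\frac{2c^{k+1}}{1-c}\,E|Q|$$
for every $k$. Hence $R_\xi\Rightarrow\mathcal R$.

Now assume (I). Biasing by $W^+$ then changes neither the law of $(W^-,Q)$ nor its independence from $(W^+,\zeta)$. So every pair $(N_v,Q_v)$, including that of the root, has the law of $(\mathcal N,\mathcal Q)$. Every $C_v$ with $v\ne o$ has the law of $\mathcal C_1$, and all these pairs and weights are independent.

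Thus (2) is the series on the weighted branching process with generic vector $(\mathcal N,\mathcal Q,\mathcal C_1,\mathcal C_2,\dots)$. This series is, by definition, the attracting endogenous solution of (3); see [1, 2]. Theorem 1 is proved. ∎

The properties behind that name are also immediate. The series is a function of the branching vectors, and splitting it at the first generation gives (3). Iterating (3) $k$ times from independent copies $U_v$ of an integrable variable $U$ gives the law of $\mathcal R^{(k-1)}+\sum_{v\in\mathcal T,\,|v|=k}\Pi_vU_v$. The last sum has $L^1$ norm at most $c^kE|U|$, by Lemma 2 with $Q\equiv1$.

## 4. Complement: Wasserstein convergence

This section is not needed for Theorem 1. It shows that the same method gives the stronger mode of convergence obtained in [4].

Let $F_n(s)=\frac1n\sum_i1(R_i\le s)$ and $F(s)=P(\mathcal R\le s)$. Their Wasserstein distance of order one is $d_{\mathrm W}(F_n,F)=\int|F_n(s)-F(s)|\,ds$.

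**Theorem 5.** *Under (A1)–(A3), $E[d_{\mathrm W}(F_n,F)\mid\text{types}]\to0$ in probability.*

By Jensen's inequality, the conditional law of $R_\xi$ given the types then also converges in $d_{\mathrm W}$, in probability. That is the convergence theorem of [4] for this model.

*Proof.* As before, we may assume that the types are deterministic.

**Two roots.** Let $\xi'$ be a second, independent uniform vertex. In the proof of Proposition 4, take $f:\mathbb R^2\to[0,1]$, and let $t$ be the disjoint union of an ordered pair of patterns with roots $o,o'$. Condition 1 becomes $(\xi,\xi')=(\phi(o),\phi(o'))$, and "$v\ne o$" becomes "$v$ is not a root".

Condition 1 now has probability $n^{-2}$ and $t$ has $\#t-2$ edges, so the formula for $P(A(t,\phi))$ is unchanged. The function $\rho_t$ now has one coordinate for each pattern. The function $L_t$ factors over the two patterns, so (6) describes two independent trees. The rest of the proof is identical.

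Together with Lemma 2, this gives $(R_\xi,R_{\xi'})\Rightarrow(\mathcal R,\mathcal R')$, where $\mathcal R'$ is an independent copy of $\mathcal R$. At every continuity point $s$ of $F$, it follows that $EF_n(s)\to F(s)$ and $E[F_n(s)^2]\to F(s)^2$. Hence
$$E|F_n(s)-F(s)|\to0.\tag{9}$$

**Uniform integrability.** Lemma 3 with $B$ empty gives $D_\xi^-\Rightarrow N_o$. Moreover,
$$ED_\xi^-\le\mathcal E_n+\frac1n\sum_{i,j}r_{ij}\to\alpha EW^-=EN_o .$$
So $D_\xi^-$ is uniformly integrable by (F2). The same holds for $q_\xi$, by (A1) and (A2).

Let $u$ be any vector determined by the graph and the types, and let $K,K'>0$. Then $|(uM)_i|\le KD_i^-+\sum_j(|u_j|-K)_+|M_{ji}|$. Averaging over $i$ gives
$$E\big(|(uM)_\xi|-KK'\big)_+\le K\,E(D_\xi^--K')_++E(|u_\xi|-K)_+ .$$
Choosing first $K$ and then $K'$ large shows that uniform integrability passes from $u_\xi$ to $(uM)_\xi$. So $R^{(k)}_\xi$ is uniformly integrable for each $k$. By Lemma 2, so is $R_\xi$.

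Finally,
$$E\,d_{\mathrm W}(F_n,F)\le\int_{-K}^KE|F_n(s)-F(s)|\,ds+E(|R_\xi|-K)_++E(|\mathcal R|-K)_+ .$$
Let $n\to\infty$, using (9) and bounded convergence, and then let $K\to\infty$. ∎
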